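\documentclass[10pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introCount}{Theorem \ref{thm:count}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Gpd}{\infty\mathsf{Gpd}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\RHom}{RHom}
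\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\title[Self-separated subfibrations and Vop\v{e}nka's principle]{Self-separated reflective subfibrations and Vop\v{e}nka's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P60; Secondary 18N60, 18G80, 03E55}

\begin{abstract}
Vergura identified the self-separated reflective subfibrations on an $\infty$-topos with its quasi-cotopological localizations. These are Lurie's cotopological localizations without the requirement of accessibility. We prove that the two notions always agree if and only if Vop\v{e}nka's principle holds. The same principle is equivalent to the accessibility of all left exact localizations of $\infty$-topoi, and a single $\infty$-topos detects its failure. Without any set-theoretic hypothesis, this $\infty$-topos has a proper class of cotopological localizations. The construction also yields a well generated triangulated category whose dual does not satisfy Brown representability.
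\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A left exact localization of a Grothendieck $1$-topos is determined by the monomorphisms it inverts. For this reason it is automatically accessible, and a given topos has only a set of such localizations. The argument breaks down for an $\infty$-topos $\E$, because a non-trivial left exact localization of $\E$ may invert nothing but $\infty$-connected maps. Following \cite{Ver}, we call a left exact localization that inverts only $\infty$-connected maps \emph{quasi-cotopological}. If it is also accessible, it is \emph{cotopological} \cite[Def.~6.5.2.17]{Lur}.

These localizations have an intrinsic description. A \emph{reflective subfibration} $L_\bullet$ on $\E$ consists of a reflective subcategory of each slice $\E_{/X}$, whose objects are called local maps, such that pullback preserves both local maps and reflections. It is \emph{self-separated} if a map is local as soon as its diagonal is. Every left exact localization $L$ of $\E$ extends to a reflective subfibration, its \emph{associated modality}, which has $L_1=L$ \cite[Prop.~4.11]{Ver}. Vergura proved that a reflective subfibration is self-separated exactly when it is associated to a quasi-cotopological localization \cite[Thm.~7.13]{Ver}.

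This leaves open whether the prefix ``quasi'' is needed, that is, whether the local objects of a self-separated reflective subfibration must form an $\infty$-topos. We determine exactly when this is so.

\subsection{Content and Structure}
In Section~\ref{sec:param}, we compute the self-separated reflective subfibrations on the $\infty$-topos of parametrized objects of a presentable stable $\infty$-category. This turns the question into one about exact localizations.

In Section~\ref{sec:test}, we construct a diagram of vector spaces $T$ and a family of diagrams $W^\lambda$, each with a distinguished element. A map from $W^\lambda$ to a given object of $T^\perp$ kills that element once $\lambda$ is large (Proposition~\ref{prop:rank}). Nevertheless, all transfinite extensions of the $W^\lambda$ lie in $T^\perp$ (Proposition~\ref{prop:local}).

In Section~\ref{sec:cogen}, we take infinite tensor products and obtain a presentable stable $\infty$-category $\C_0$ with no cogenerating set (Theorem~\ref{thm:cogen}). In Section~\ref{sec:rigid}, we use a rigid class of graphs to make these tensor products independent of one another, which gives non-accessible exact localizations of $\C_0$.

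In Section~\ref{sec:main}, we draw the conclusions. Write $\E_0$ for the $\infty$-topos of parametrized objects of $\C_0$.

\begin{introCount}
The $\infty$-topos $\E_0$ has a proper class of cotopological localizations. If Vop\v{e}nka's principle fails, then $\E_0$ carries pairwise distinct self-separated reflective subfibrations $L^S_\bullet$, one for each class $S$ of ordinals, and $L^S_\bullet$ is associated to a cotopological localization if and only if $S$ is a set.
\end{introCount}

\begin{introMain}
The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every self-separated reflective subfibration on an $\infty$-topos is associated to a cotopological localization.
\item Every self-separated reflective subfibration on $\E_0$ is associated to a cotopological localization.
\item Every left exact localization of an $\infty$-topos is accessible.
\item Every left exact localization of the $\infty$-category of presheaves on a small $\infty$-category is accessible.
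\item Every exact localization of a presentable stable $\infty$-category is accessible.
\end{enumerate}
\end{introMain}

In particular, the word ``accessible'' can be removed from the definition of an $\infty$-topos \cite[Def.~6.1.0.4]{Lur} precisely when Vop\v{e}nka's principle holds.

\subsection{Relation to other work}
It is known that Vop\v{e}nka's principle makes every localization of a presentable $\infty$-category accessible. This goes back to \cite{CSS,RT,CC}; see \cite{LM} for the $\infty$-categorical formulation and \cite{CGR} for the stable case. Thus our contribution to Theorem~\ref{thm:main} is the converse direction.

Without the exactness condition, the converse is also known. Casacuberta, Scevenels and Smith \cite{CSS} found a localization of spaces that is not accessible if there are no measurable cardinals. Prze\'zdziecki \cite{Prz1} showed that accessibility of all localizations of spaces is equivalent to Vop\v{e}nka's principle. Christensen \cite{Chr} carried the construction of \cite{CSS} over to reflective subuniverses. These examples do not bear on our question, since spaces have only trivial left exact localizations and the local objects in \cite{Chr} are truncated. The existence of localizations at proper classes of maps is the subject of \cite{CG}, and left exact localizations generated by sets of maps are studied in \cite{ABFJ}. We know of no earlier non-accessible left exact localization of an $\infty$-topos, under any set-theoretic hypothesis.

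Corollary~\ref{cor:brown} gives a negative answer to the question, left open in \cite{Nee2}, of whether duals of well generated triangulated categories satisfy Brown representability. See \cite{Mod} for a discussion of that problem.

Several of our tools are adapted from other sources. The passage from stable $\infty$-categories to $\infty$-topoi is Hoyois's theorem \cite{Hoy}, conjectured by Joyal. Lemma~\ref{lem:box} is an elementary form of Shelah's black box \cite{She}, and the rank argument in Proposition~\ref{prop:rank} follows Morley's method for omitting types \cite{Mor}. Infinite tensor products are used to produce orthogonal objects in \cite{Nee1}. The linearization of a graph through its countable subgraphs is an idea of Prze\'zdziecki \cite{Prz2}, and Proposition~\ref{prop:wide} is a transfinite version of Ringel's simplification \cite{Rin}. The deduction of Corollary~\ref{cor:brown} from Theorem~\ref{thm:cogen} follows \cite{CN,MS}.

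\subsection*{Notation and Conventions}
As in \cite{Lur}, we fix a Grothendieck universe. Its elements are called sets and its subsets are called classes. Ordinals and cardinals are those in the universe. A \emph{graph} is a set with a binary relation. A class of graphs is \emph{rigid} if the only homomorphisms between its members are identities. \emph{Vop\v{e}nka's principle} says that every rigid class of graphs is a set \cite[Ch.~6]{AR}. It fails, for example, in any universe containing no measurable cardinal.

A \emph{localization} is the endofunctor determined by a reflective subcategory, and we identify localizations that have the same local objects. A localization of a presentable $\infty$-category is accessible if and only if its local objects form an accessible $\infty$-category, if and only if they are the local objects for a set of maps \cite[Props.~5.5.1.2, 5.5.4.2 and 5.5.4.15]{Lur}.

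In a stable $\infty$-category, we put $[A,N]=\pi_0\Map(A,N)$, and we write $A\perp N$ if $[A,N[j]]=0$ for all $j\in\mathbb Z$. For a class $\A$ of objects, $\A^\perp$ consists of the $N$ with $A\perp N$ for all $A\in\A$, and $\Loc(\A)$ is the smallest stable subcategory that contains $\A$ and is closed under colimits. In the presentable stable case, the results just cited say the following. For a set $\A$, there is an accessible exact localization with local objects $\A^\perp$ and kernel $\Loc(\A)$, and every accessible exact localization is of this form.

Throughout, $k=\mathbb F_2$. A \emph{representation} of a small category $I$ is a functor from $I$ to $k$-vector spaces. We write $\D(I)=\mathrm{Fun}(I,\D(k))$ for the derived $\infty$-category of representations, with cohomological grading. The external tensor product of $A\in\D(I)$ and $B\in\D(I')$ satisfies
\begin{equation}\label{eq:adj}
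\RHom(A\boxtimes B,N)\simeq\RHom(B,\RHom_I(A,N)),
\end{equation}
where $\RHom_I(A,N)\in\D(I')$ takes $s$ to $\RHom(A,N(-,s))$.

\section{Subfibrations on parametrized objects}\label{sec:param}
The purpose of this section is to reduce our problem to a stable one.

Let $\C$ be a presentable stable $\infty$-category. Let $\E_\C$ be the $\infty$-category of pairs $(X,F)$, where $X$ is an $\infty$-groupoid and $F\colon X\to\C$ is a functor. A map $(X,F)\to(Y,G)$ consists of a map $f\colon X\to Y$ and a transformation $F\to f^*G$. Hoyois \cite{Hoy} proves that $\E_\C$ is an $\infty$-topos whose hypercomplete objects are the pairs $(X,0)$, so that hypercompletion is the projection $\E_\C\to\Gpd$. A map is therefore $\infty$-connected exactly when this projection inverts it. He also observes that $A\mapsto(1,A)$ is a full embedding of $\C$ that preserves limits and weakly contractible colimits.

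\begin{proposition}\label{prop:param}
The assignment $L\mapsto\widetilde L$, where $\widetilde L(X,F)=(X,LF)$, is a bijection from the exact localizations of $\C$ to the quasi-cotopological localizations of $\E_\C$, and hence to the self-separated reflective subfibrations on $\E_\C$. Moreover, $\widetilde L$ is cotopological if and only if $L$ is accessible.
\end{proposition}
\begin{proof}
Let $L$ be an exact localization. By the description of maps in $\E_\C$, the map $(X,F)\to(X,LF)$ is a reflection onto the families of $L$-local objects. A finite limit in $\E_\C$ is formed by taking the limit of the bases, pulling the families back to it, and taking their pointwise limit. Hence $\widetilde L$ is left exact. It does not change the base, so it inverts only $\infty$-connected maps.

Conversely, let $\Lambda$ be a quasi-cotopological localization. Its unit maps are $\infty$-connected, so they have the form $(X,F)\to(X,F')$. Thus $\Lambda$ restricts to a left exact, hence exact, localization $L$ of $\C$. The objects $(X,0)$ are hypercomplete and therefore $\Lambda$-local. Applying $\Lambda$ to the pullback $(1,F_x)=(1,0)\times_{(X,0)}(X,F)$ shows that $F_x\to F'_x$ is the $L$-localization map, for every $x\in X$. So $\Lambda=\widetilde L$. The statement about subfibrations now follows from \cite[Thm.~7.13]{Ver}.

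If $\widetilde L$ is accessible, so is $L$, because $\C$ is closed under filtered colimits in $\E_\C$. If $L$ is accessible, with local objects $\A^\perp$ for a set $\A$, then $\widetilde L$ is the localization at the maps $(1,A[j])\to(1,0)$, for $A\in\A$ and $j\in\mathbb Z$.
\end{proof}

\section{A test object and its orthogonal}\label{sec:test}
Section~\ref{sec:rooted} sets up infinite tensor products and defines $T$ and $W^\lambda$. Their two main properties are proved in Sections~\ref{sec:maps} and~\ref{sec:vanish}.

\subsection{Rooted representations}\label{sec:rooted}
\begin{definition}
A \emph{rooted category} is a small category with a chosen object $*$, the \emph{root}, such that the identity is the only morphism out of $*$. A representation $A$ is \emph{rooted} if $A(*)=k$. We then write $e$ for the non-zero element of $A(*)$.
\end{definition}

Let $P$ be the representation with value $k$ at the root and $0$ elsewhere. It is the projective representation generated at the root, so $\RHom(P,N)=N(*)$. Every rooted representation contains $P$.

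Given rooted categories $I_1,I_2,\dots$, their \emph{restricted product} $\prod'_nI_n$ is the full subcategory of the product on the sequences that are eventually equal to the root. It is again rooted. We view $I_1\times\dots\times I_n$ inside it by putting the root in all later coordinates. Rooted representations $A_n$ of $I_n$ have a tensor product
\[
A=A_1\boxtimes A_2\boxtimes\cdots,\qquad A(s)=\bigotimes\nolimits_nA_n(s_n),
\]
where almost all the factors of $A(s)$ are $k$. It is the increasing union of the subrepresentations
\[
A_{\le n}=A_1\boxtimes\dots\boxtimes A_n\boxtimes P\boxtimes P\boxtimes\cdots,
\]
starting with $A_{\le0}=P$. Hence
\begin{equation}\label{eq:tower}
\RHom(A,N)\simeq\lim\nolimits_n\RHom(A_{\le n},N).
\end{equation}
By \eqref{eq:adj}, the $n$th term may be computed after restricting both arguments to $I_1\times\dots\times I_n$. We therefore also write $A_{\le n}$ for $A_1\boxtimes\dots\boxtimes A_n$.

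\begin{definition}
Put $\kappa_1=\aleph_0$ and $\kappa_{n+1}=(2^{\kappa_n})^+$. Let $Q_n$ be the rooted category with objects $E,V,*$ and non-identity morphisms
\[
p_i\colon E\to V\quad(i<\kappa_n),\qquad r\colon E\to *.
\]
We consider the following rooted representations of $Q_n$.
\begin{enumerate}
\item $T_n$ has $T_n(E)=k$, $T_n(V)=0$ and $r=\id$.
\item Let $\lambda$ be an infinite cardinal, let $U_\lambda$ be the vector space with basis $\lambda$, and put $\Omega=U_\lambda\setminus\{0\}$. The space $W_n^\lambda(E)$ has a basis element $[z]$ for each function $z\colon\kappa_n\to\Omega$. The space $W^\lambda_n(V)$ is the direct sum of copies of $U_\lambda$, one for each function $i\to\Omega$ with $i<\kappa_n$. We set $r[z]=e$, and we let $p_i[z]$ be the vector $z(i)$ in the summand indexed by $z|_i$.
\end{enumerate}
Finally, put
\[
J=\prod\nolimits'_nQ_n,\qquad T=T_1\boxtimes T_2\boxtimes\cdots,\qquad W^\lambda=W_1^\lambda\boxtimes W_2^\lambda\boxtimes\cdots.
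\]
\end{definition}

For $\lambda\le\mu$, there are evident inclusions $W^\lambda_n\subseteq W^\mu_n$ of rooted representations. If $P_E$ and $P_V$ denote the representable projectives at $E$ and $V$, we have a resolution
\begin{equation}\label{eq:res}
0\longrightarrow\bigoplus_{i<\kappa_n}P_V\xrightarrow{(p_i)}P_E\longrightarrow T_n\longrightarrow0.
\end{equation}

\subsection{Maps into objects of $T^\perp$}\label{sec:maps}
We treat one coordinate first, and then all coordinates together.

\begin{lemma}\label{lem:box}
Let $N\in\D(Q_n)$ and suppose that $|H^0N(V)|<\lambda$. For every $f\colon W^\lambda_n\to N$, there is a map $g\colon T_n\to N$ with $g|_P\simeq f|_P$.
\end{lemma}
\begin{proof}
The linear map $W^\lambda_n(V)\to H^0N(V)$ has a non-zero kernel on every summand $U_\lambda$. Define $z\colon\kappa_n\to\Omega$ recursively, by choosing $z(i)$ in the kernel on the summand indexed by $z|_i$. Let $P_E\to W_n^\lambda$ classify $[z]$. Its composite with $f$ is null on $\bigoplus_iP_V$, so by \eqref{eq:res} it factors through some $g\colon T_n\to N$. Both $P_E\to W^\lambda_n$ and $P_E\to T_n$ restrict to the identity of $P$, whence $g|_P\simeq f|_P$.
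\end{proof}

\begin{proposition}\label{prop:rank}
Let $N\in\D(J)$ satisfy $T\perp N$. For all sufficiently large $\lambda$, the restriction map $[W^\lambda,N]\to[P,N]$ is zero.
\end{proposition}
\begin{proof}
Consider the tower $H_n=[T_{\le n},N]$, for $n\ge0$. The Milnor sequence for \eqref{eq:tower} gives $\lim_nH_n=0$. Define subgroups $H_n(\alpha)\subseteq H_n$ by
\[
H_n(0)=H_n,\qquad H_n(\alpha+1)=\operatorname{im}\bigl(H_{n+1}(\alpha)\to H_n\bigr),
\]
taking intersections at limit ordinals. They decrease with $\alpha$, so there is an ordinal $\rho$ with $H_n(\rho)=H_n(\rho+1)$ for all $n$. The $H_n(\rho)$ form a subtower with surjective transition maps and zero limit. Thus $H_0(\rho)=0$.

Put
\[
B_n^\lambda=T_1\boxtimes\dots\boxtimes T_n\boxtimes W^\lambda_{n+1}\boxtimes W^\lambda_{n+2}\boxtimes\cdots,
\]
so that $T_{\le n}\subseteq B_n^\lambda$ and $B_0^\lambda=W^\lambda$. We claim that, for every $\alpha$, there is a $\lambda$ such that
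\begin{equation}\label{eq:claim}
\text{the restriction }[B^\lambda_n,N]\to H_n\text{ has image in }H_n(\alpha),\text{ for all }n.
\end{equation}
Any larger cardinal then has the same property. So the case $\alpha=\rho$, $n=0$ will prove the proposition.

We argue by induction on $\alpha$. The case $\alpha=0$ is trivial, and at a limit ordinal we take the supremum of the cardinals already found. Suppose that $\lambda$ satisfies \eqref{eq:claim} for $\alpha$. Let $C_n$ be the tensor product of all the factors of $B^\lambda_n$ except the $(n+1)$st. By \eqref{eq:adj}, there is an object $N_n\in\D(Q_{n+1})$ with
\[
[C_n\boxtimes A,N]\cong[A,N_n]
\]
naturally in $A\in\D(Q_{n+1})$, where $A$ is placed in the missing coordinate. Choose $\mu\ge\lambda$ larger than $|H^0N_n(V)|$ for every $n$.

Given $f\colon B_n^\mu\to N$, restrict it to $C_n\boxtimes W^\mu_{n+1}$ and apply Lemma~\ref{lem:box}. We obtain a map
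\[
g\colon B^\lambda_{n+1}=C_n\boxtimes T_{n+1}\longrightarrow N
\]
that agrees with $f$ on $C_n\boxtimes P$, and hence on $T_{\le n}$. By the choice of $\lambda$, the restriction of $g$ to $T_{\le n+1}$ lies in $H_{n+1}(\alpha)$. So the restriction of $f$ to $T_{\le n}$ lies in $H_n(\alpha+1)$, and $\mu$ satisfies \eqref{eq:claim} for $\alpha+1$.
\end{proof}

\subsection{A vanishing theorem}\label{sec:vanish}
We now show that $T^\perp$ contains all transfinite extensions of the $W^\lambda$. This is where the growth of the cardinals $\kappa_n$ is used.

\begin{definition}
A \emph{filtration} of a representation $M$ is an increasing chain of subrepresentations $(M_\xi)_{\xi\le\tau}$, with $M_0=0$ and $M_\tau=M$, in which $M_\xi$ is the union of its predecessors whenever $\xi$ is a limit ordinal. We say that $M$ is \emph{filtered by} a class $\A$ if it has a filtration in which each factor $\gr_\xi M=M_{\xi+1}/M_\xi$ is zero or isomorphic to a member of $\A$.
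\end{definition}

Given a filtration, every non-zero $x\in M(s)$ lies in $M_{\xi+1}(s)\setminus M_\xi(s)$ for a unique $\xi$. We call $\xi$ the \emph{degree} of $x$, and we call the image of $x$ in $\gr_\xi M$ its \emph{leading term}. Filtrations can be refined, so the representations filtered by $\A$ are closed under transfinite extensions, and in particular under direct sums.

\begin{definition}
A representation $A$ of $Q_n$ is \emph{tail-injective} if every non-zero $x\in A(E)$ satisfies $p_ix\ne0$ for all sufficiently large $i<\kappa_n$. Let $\F_n$ be the class of representations of $Q_1\times\dots\times Q_n$ that are filtered by products $A_1\boxtimes\dots\boxtimes A_n$ of tail-injective representations. Let $\F_0$ be the class of all vector spaces.
\end{definition}

Each $W^\lambda_n$ is tail-injective. Indeed, finitely many distinct functions $z$ have distinct restrictions $z|_i$ for all large $i$, and then the non-zero vectors $p_i[z]$ lie in distinct summands.

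\begin{lemma}\label{lem:depth}
If $M\in\F_n$, then $\Ext^j(T_{\le n},M)=0$ for all $j<n$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Fix a filtration of $M$ and identifications $\gr_\xi M=A^\xi_1\boxtimes\dots\boxtimes A^\xi_n$, with all $A^\xi_l$ tail-injective. Let $M_E$ and $M_V$ be obtained by evaluating the last coordinate at $E$ and at $V$. Both belong to $\F_{n-1}$. By \eqref{eq:adj} and \eqref{eq:res},
\[
\RHom(T_{\le n},M)\simeq\fib\Bigl(\RHom(T_{\le n-1},M_E)\xrightarrow{(p_i)}\prod_{i<\kappa_n}\RHom(T_{\le n-1},M_V)\Bigr).
\]
The source and target of this map are concentrated in degrees $\ge n-1$. It is therefore enough to show that a class $c\in\Ext^{n-1}(T_{\le n-1},M_E)$ with $p_ic=0$ for all $i$ is zero. For $n=1$, a non-zero such $c\in M_E$ would have a leading term killed by every $p_i$, which is impossible. So let $n\ge2$, and put $\kappa=\kappa_{n-1}$.

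\emph{Step 1: a small subrepresentation carrying $c$.} Tensoring the resolutions \eqref{eq:res} gives a resolution of $T_{\le n-1}$ by direct sums of at most $\kappa$ representable projectives. A cocycle for $c$ is thus given by at most $\kappa$ elements of $M_E$. For a large regular cardinal $\chi$, choose an elementary submodel $\M\prec(H(\chi),\in)$ of cardinality $2^\kappa$ that is closed under sequences of length $\kappa$. We require $\M$ to contain these elements, all ordinals $\le\kappa$, and the representation $M$ with its filtration and the identifications of its factors. Such a submodel exists because $(2^\kappa)^\kappa=2^\kappa$.

Let $B\in\M$ be a vector space, or a representation of $Q_1\times\dots\times Q_{n-1}$ or of one of its factors. The morphisms of these categories belong to $\M$, so the elements of $B$ that lie in $\M$ form a subobject $\ov B$. By construction, $c$ is the image of a class $\ov c\in\Ext^{n-1}(T_{\le n-1},\ov{M_E})$.

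Give $\ov{M_E}$ the filtration induced from $M_E$. The degree of an element of $\M$ lies in $\M$, so $\gr_\xi\ov{M_E}=0$ for $\xi\notin\M$. For $\xi\in\M$, we have
\begin{equation}\label{eq:gr}
\gr_\xi\ov{M_E}=\ov{\gr_\xi M_E}=\Bigl(\ov{A^\xi_1}\boxtimes\dots\boxtimes\ov{A^\xi_{n-1}}\Bigr)\otimes\ov{A^\xi_n(E)}.
\end{equation}
Indeed, by elementarity, an element of $\gr_\xi M_E$ that lies in $\M$ has a lift in $\M$, and it is a finite sum of tensors of elements of $\M$.

\emph{Step 2: for $\xi\in\M$ and $l<n$, both $\ov{A^\xi_l}$ and $A^\xi_l/\ov{A^\xi_l}$ are tail-injective.} This is clear for the subrepresentation. For the quotient, let $x\in A^\xi_l(E)$ and suppose that $p_ix\in\M$ for all $i$ in an unbounded subset $u\subseteq\kappa_l$. The family $(p_ix)_{i\in u}$ belongs to $\M$, since $\kappa_l\le\kappa$. By tail-injectivity of $A_l^\xi$, this family determines $x$ uniquely. Hence $x\in\M$, as required.

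\emph{Step 3: a single $p_i$ detects $\ov c$.} The cardinal $\kappa_n$ is regular and larger than $|\M|$. So there is an $i<\kappa_n$ such that $p_i$ is injective on $\ov{A^\xi_n(E)}$ for all $\xi\in\M$ at once. The map
\[
p_i\colon\ov{M_E}\longrightarrow M_V
\]
respects the filtrations and, by \eqref{eq:gr}, is injective on their factors. It therefore preserves the degree of every non-zero element. Consequently it is injective, and its cokernel $C$ has a filtration whose factors are the cokernels of the maps $\gr_\xi p_i$.

For $\xi\notin\M$, this cokernel is $\gr_\xi M_V\in\F_{n-1}$. For $\xi\in\M$, it has the form
\[
\bigl((A_1\boxtimes\dots\boxtimes A_{n-1})\otimes U\bigr)\big/\bigl((\ov{A_1}\boxtimes\dots\boxtimes\ov{A_{n-1}})\otimes U'\bigr),
\]
where $A_l=A_l^\xi$ and $U'\subseteq U$ are vector spaces. Enlarging one tensor factor at a time gives a finite filtration of this quotient. Its factors are direct sums of products $B_1\boxtimes\dots\boxtimes B_{n-1}$, with each $B_l$ equal to $A_l$, $\ov{A_l}$ or $A_l/\ov{A_l}$. By Step 2, we conclude that $C\in\F_{n-1}$.

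The induction hypothesis gives $\Ext^{n-2}(T_{\le n-1},C)=0$. Hence
\[
p_i\colon\Ext^{n-1}(T_{\le n-1},\ov{M_E})\longrightarrow\Ext^{n-1}(T_{\le n-1},M_V)
\]
is injective. It sends $\ov c$ to $p_ic=0$, so $\ov c=0$ and $c=0$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $N\in\D(J)$, and suppose that each $H^jN$ is filtered by the class of all $W^\lambda$. Then $T\perp N$.
\end{proposition}
\begin{proof}
Let $M=H^jN$. Its restriction to $Q_1\times\dots\times Q_n$ lies in $\F_n$. By Lemma~\ref{lem:depth}, $\RHom(T_{\le n},M)$ is concentrated in degrees $\ge n$. The limit \eqref{eq:tower} is therefore zero, so $T\perp M$.

For any integer $a$, the truncation $\tau^{\le a}N$ is the limit of the objects $\tau^{\ge b}\tau^{\le a}N$ as $b\to-\infty$, as one checks pointwise in $\D(k)$. These are finite extensions of shifts of the $H^jN$, so $T\perp\tau^{\le a}N$. Thus $\RHom(T,N)\simeq\RHom(T,\tau^{>a}N)$ is concentrated in degrees $>a$. Since $a$ is arbitrary, it vanishes.
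\end{proof}

\section{A stable $\infty$-category without cogenerators}\label{sec:cogen}
Proposition~\ref{prop:rank} controls only one element of $W^\lambda$. A second infinite tensor product turns it into a statement about whole objects. Before forming that product, we attach a graph to $W^\lambda$. The graphs matter only in Section~\ref{sec:rigid}, and the present section needs no set-theoretic hypothesis.

\subsection{Blocks}
Let $\G$ be a skeleton of the category of at most countable graphs. We identify each such graph with its copy in $\G$ along a fixed isomorphism. Let $\bullet\in\G$ be the graph with one vertex and no edges. For any graph $G$, let $X_G$ be the representation of $\G^\op$ that takes $F$ to the vector space with basis the homomorphisms $F\to G$. In particular, $X_G(\bullet)$ has dimension $|G|$.

Let $K$ be the category obtained from the disjoint union of $\G^\op$ and $J$ by freely adjoining one morphism $\bullet\to s$ for each object $s$ of $J$. The root of $J$ is a root of $K$. A representation of $K$ consists of a representation $X$ of $\G^\op$, a representation $W$ of $J$, and arbitrary linear maps $X(\bullet)\to W(s)$.

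\begin{definition}
A \emph{block of width $\lambda$ on the graph $G$} is a representation $Y$ of $K$ given by $X_G$, $W^\lambda$ and a family of surjections $X_G(\bullet)\to W^\lambda(s)$.
\end{definition}

Blocks are rooted. For each $\lambda$, there is a block of width $\lambda$ on every sufficiently large graph.

\begin{definition}
Let $I=\prod'_{m\ge1}K$. A \emph{line} in $I$ is a copy of $K$ obtained by fixing all coordinates but one. Let $\C_0\subseteq\D(I)$ be the full subcategory of those $N$ such that, for every line, the restriction of $N$ to the subcategory $J$ of that line lies in $T^\perp$. Put $\E_0=\E_{\C_0}$.
\end{definition}

The subcategory $\C_0$ is the right orthogonal of a set of left Kan extensions of $T$. So it is a presentable stable $\infty$-category, reflective in $\D(I)$.

\begin{lemma}\label{lem:inC}
Let $N\in\D(I)$, and suppose that each $H^jN$ is filtered by tensor products $Y_1\boxtimes Y_2\boxtimes\cdots$ of blocks. Then $N\in\C_0$.
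\end{lemma}
\begin{proof}
The restriction of $Y_1\boxtimes Y_2\boxtimes\cdots$ to a line in the $m$th direction is a direct sum of copies of $Y_m$. The restriction of $Y_m$ to $J$ is some $W^\lambda$. Now apply Proposition~\ref{prop:local}.
\end{proof}

\subsection{Objects orthogonal to a given set}
\begin{proposition}\label{prop:avoid}
Let $\mathcal N$ be a set of objects of $\C_0$, and let $\mathcal B$ be a class of blocks whose widths are unbounded. There are $Y_1,Y_2,\ldots\in\mathcal B$ such that $Z=Y_1\boxtimes Y_2\boxtimes\cdots$ satisfies $Z\perp N$ for all $N\in\mathcal N$. The width of $Y_1$ can be taken arbitrarily large.
\end{proposition}
\begin{proof}
Let $M\in\C_0$ be the product of all shifts of all members of $\mathcal N$. Suppose that $Y_1,\dots,Y_{m-1}$ have been chosen, and put
\[
M_m=\RHom_{K^{m-1}}(Y_1\boxtimes\dots\boxtimes Y_{m-1},M|_{K^m})\in\D(K).
\]
Using \eqref{eq:adj} in both orders, we get
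\[
\RHom(T,M_m|_J)\simeq\RHom\bigl(Y_1\boxtimes\dots\boxtimes Y_{m-1},\RHom_J(T,M|_{K^{m-1}\times J})\bigr)=0.
\]
By Proposition~\ref{prop:rank}, the map $[W^\lambda,M_m|_J]\to H^0M_m(*)$ is zero for all large $\lambda$. Choose $Y_m\in\mathcal B$ of such a width. The restriction map $[Y_m,M_m]\to[P,M_m]=H^0M_m(*)$ factors through the previous one, so it is zero too. By \eqref{eq:adj}, this is the map $[Z_{\le m},M]\to[Z_{\le m-1},M]$.

Hence, for all $N\in\mathcal N$ and $j\in\mathbb Z$, the tower $\Ext^j(Z_{\le m},N)$ has zero transition maps. Its $\lim$ and $\lim^1$ vanish, and \eqref{eq:tower} gives $Z\perp N$.
\end{proof}

\begin{theorem}\label{thm:cogen}
For every set $\mathcal N$ of objects of $\C_0$, there is a non-zero $Z\in\C_0$ with $Z\perp N$ for all $N\in\mathcal N$. Moreover, $\C_0$ has a proper class of accessible exact localizations.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:avoid} to the class of all blocks. The resulting $Z$ lies in $\C_0$ by Lemma~\ref{lem:inC}, and $Z(*)=k$.

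Suppose that there were only a set of accessible exact localizations. Choose a non-zero object in each of their non-zero kernels, let $\mathcal N$ be the set of chosen objects, and take $Z$ as above. Then $\Loc(Z)$ is one of these kernels, so it contains some $N\in\mathcal N$. But $Z\perp N$ now implies $N\perp N$, so $N=0$. This is a contradiction.
\end{proof}

From now on, we fix a list $(M^\alpha)_{\alpha\in\Ord}$ containing every object of $\C_0$ up to equivalence. The homotopy category of $\C_0$ is a well generated triangulated category, being the quotient of a compactly generated one by a localizing subcategory generated by a set \cite[\S7]{Kra}.

\begin{corollary}\label{cor:brown}
There is a product-preserving homological functor from the homotopy category of $\C_0$ to abelian groups that is not of the form $[M,-]$.
\end{corollary}
\begin{proof}
For each ordinal $\beta$, choose $Z_\beta\ne0$ with $Z_\beta\perp M^\alpha$ for all $\alpha\le\beta$. Put $\Phi(N)=\prod_\beta[Z_\beta,N]$. For each $N$, only a set of the factors are non-zero. So $\Phi$ has small values, and it is homological and preserves products. If $\Phi\cong[M^\alpha,-]$, then $Z_\alpha$ is a retract of $M^\alpha$, by the Yoneda lemma. This contradicts $Z_\alpha\perp M^\alpha$.
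\end{proof}

\section{Non-accessible exact localizations}\label{sec:rigid}
In this section, we assume that Vop\v{e}nka's principle fails. Section~\ref{sec:wide} produces tensor products of blocks none of which is generated by the others. In Section~\ref{sec:exist}, we select a proper class of them at which one can localize.

\subsection{Rigid families of blocks}\label{sec:wide}
Fix a rigid proper class of graphs. Its members are pairwise non-isomorphic, so their cardinalities are unbounded. For each infinite cardinal $\lambda$, we can therefore choose a member $G_\lambda$ and a block $Y^\lambda$ of width $\lambda$ on $G_\lambda$, in such a way that the $G_\lambda$ are distinct. For a sequence $g=(g_1,g_2,\dots)$ of infinite cardinals, put
\[
Z^g=Y^{g_1}\boxtimes Y^{g_2}\boxtimes\cdots.
\]

For a countable induced subgraph $F\subseteq G_\lambda$, let $[F]\in Y^\lambda(F)$ be the basis element given by the inclusion. If $F\subseteq F'$, then $[F']$ restricts to $[F]$. These elements generate $X_{G_\lambda}$. They also generate $Y^\lambda$, because the maps in the definition of a block are surjective.

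\begin{lemma}\label{lem:block}\leavevmode
\begin{enumerate}
\item If $f\colon Y^\lambda\to Y^\mu$ is non-zero, then $\lambda=\mu$ and $f=\id$.
\item If $M$ is filtered by the blocks $Y^\mu$ and $f\colon Y^\lambda\to M$ satisfies $f(e)=0$, then $f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $k=\mathbb F_2$, each $f[F]$ is the sum of a finite set $\Phi_F$ of homomorphisms $F\to G_\mu$. For $F\subseteq F'$, every member of $\Phi_F$ is the restriction of a member of $\Phi_{F'}$. So $|\Phi_F|$ is monotone in $F$. It is bounded, since a countable union of countable subgraphs is countable. Let it attain its maximum at $F_0$. This maximum is positive because $f\ne0$.

For $F_0\subseteq F\subseteq F'$, restriction is then a bijection $\Phi_{F'}\to\Phi_F$. Hence the members of these sets glue to homomorphisms $G_\lambda\to G_\mu$. By rigidity, $\lambda=\mu$ and $f[F]=[F]$ for all $F\supseteq F_0$. These elements generate $Y^\lambda$, so $f=\id$.

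(2) Suppose that $f\ne0$. Then $f[F]\ne0$ for all sufficiently large $F$, and the degree $d(F)$ of $f[F]$ is monotone in $F$. We claim that $d$ attains a maximum. Otherwise, there is a chain $F_0\subseteq F_1\subseteq\cdots$ along which $d$ is strictly increasing. Let $F$ be its union. The leading term of $f[F]$ is a non-empty finite sum of distinct homomorphisms out of $F$. These remain distinct on some $F_j$, so $d(F_j)=d(F)\ge d(F_{j+1})$, a contradiction.

Let $\xi$ be the maximum. Then $f$ lands in $M_{\xi+1}$ and induces a non-zero map $Y^\lambda\to\gr_\xi M$. By (1), this map is an isomorphism, so $f(e)\ne0$.
\end{proof}

\begin{lemma}\label{lem:brick}
Let $M$ have a filtration whose non-zero factors are of the form $Z^h$, and let $f\colon Z^g\to M$ be non-zero. There is a $\xi$ such that $f$ lands in $M_{\xi+1}$ and induces an isomorphism $Z^g\to\gr_\xi M$. Moreover, there are no non-zero maps $Z^g\to Z^h$ for $g\ne h$.
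\end{lemma}
\begin{proof}
We first show that a map $u\colon Z^g\to M$ with $u(e)=0$ is zero. By assumption, it vanishes on $Z^g_{\le0}$. Suppose that it vanishes on $Z^g_{\le m-1}$. For $s\in K^{m-1}$ and $x\in Z^g(s,*,*,\dots)$, consider the map
\[
Y^{g_m}\longrightarrow M(s,-,*,\dots),\qquad y\longmapsto u(x\otimes y).
\]
It kills $e$, and its target is filtered by the blocks $Y^\mu$. So it is zero, by Lemma~\ref{lem:block}(2). Thus $u$ vanishes on $Z^g_{\le m}$, and by induction $u=0$.

In particular, a non-zero map $u\colon Z^g\to Z^h$ has $u(e)=e$. Restricting it to the lines through the root gives non-zero maps $Y^{g_m}\to Y^{h_m}$, so $g=h$. Then $u-\id$ kills $e$, and so $u=\id$.

Finally, we know that $f(e)\neq0$. Let $\xi$ be its degree. The composite $Z^g\to M/M_{\xi+1}$ kills $e$, so it is zero. The induced map $Z^g\to\gr_\xi M$ is non-zero, so it is an isomorphism.
\end{proof}

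For a set $\Sigma$ of sequences of infinite cardinals, let $\Filt(\Sigma)$ be the class of representations of $I$ filtered by $\{Z^g:g\in\Sigma\}$.

\begin{proposition}\label{prop:wide}
The class $\Filt(\Sigma)$ is closed under extensions, direct sums, kernels and cokernels. It contains $Z^h$ only if $h\in\Sigma$.
\end{proposition}
\begin{proof}
Closure under extensions and sums has already been noted. If $Z^h\in\Filt(\Sigma)$, the first non-zero step of a filtration gives a non-zero map $Z^g\to Z^h$ with $g\in\Sigma$. Then $h=g$ by Lemma~\ref{lem:brick}.

Let $f\colon M\to N$ be a map between members of $\Filt(\Sigma)$, with filtrations $(M_\eta)$ and $(N_\xi)$. For $B\subseteq N$, filter $N/B$ by the images of the $N_\xi$. The kernel of the surjection $\gr_\xi N\to\gr_\xi(N/B)$ is the image of $B\cap N_{\xi+1}$. Call $B$ \emph{adapted} if, for each $\xi$, this kernel is either zero or all of $\gr_\xi N$. In that case, $N/B\in\Filt(\Sigma)$. The union of a chain of adapted subobjects is adapted.

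We show by induction that each $f(M_\eta)$ is adapted. Only the successor step needs an argument. Suppose that $B=f(M_\eta)$ is adapted, and consider the induced map
\[
f_\eta\colon\gr_\eta M\longrightarrow N/B.
\]
If $f_\eta=0$, then $f(M_{\eta+1})=B$. Otherwise, by Lemma~\ref{lem:brick}, there is a $\xi$ for which $f_\eta$ induces an isomorphism onto $\gr_\xi(N/B)$. Then $f_\eta$ is injective, and every non-zero element of its image has degree $\xi$. Dividing $N/B$ by this image kills the $\xi$th factor and leaves the others unchanged. So $f(M_{\eta+1})$ is adapted.

It follows that $\operatorname{coker}f\in\Filt(\Sigma)$. The subobjects $\ker f\cap M_\eta$ form a filtration of $\ker f$ with factors $\ker f_\eta$. We have just seen that each of these is $0$ or $\gr_\eta M$. So $\ker f\in\Filt(\Sigma)$ as well.
\end{proof}

\begin{corollary}\label{cor:indep}
If $Z^h$ belongs to $\Loc\{Z^g:g\in\Sigma\}$, formed in $\C_0$, then $h\in\Sigma$.
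\end{corollary}
\begin{proof}
Let $\D_\Sigma\subseteq\D(I)$ consist of the objects with all cohomology in $\Filt(\Sigma)$. By Proposition~\ref{prop:wide}, it is a stable subcategory closed under direct sums, and hence under all colimits of $\D(I)$. By Lemma~\ref{lem:inC}, it is contained in the full subcategory $\C_0$. So colimits of diagrams in $\D_\Sigma$ are the same in $\C_0$ as in $\D(I)$, and $\D_\Sigma$ contains $\Loc\{Z^g:g\in\Sigma\}$. Thus $Z^h\in\Filt(\Sigma)$, and $h\in\Sigma$.
\end{proof}

\subsection{Existence of the localizations}\label{sec:exist}
\begin{theorem}\label{thm:stable}
Suppose that Vop\v{e}nka's principle fails. There are objects $Z_\beta\in\C_0$, for $\beta\in\Ord$, such that the following hold for every class $S\subseteq\Ord$.
\begin{enumerate}
\item There is an exact localization $L^S$ of $\C_0$ with local objects $\{Z_\beta:\beta\in S\}^\perp$.
\item $L^SZ_\beta=0$ if and only if $\beta\in S$.
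\item $L^S$ is accessible if and only if $S$ is a set.
\end{enumerate}
\end{theorem}
\begin{proof}
We choose objects $Z_\beta=Z^{g(\beta)}$ recursively. Suppose that this has been done below $\beta$. For every $S\subseteq\beta$, the localization $L^S$ is then defined and accessible. Apply Proposition~\ref{prop:avoid} to the blocks $Y^\lambda$ to find a sequence $g(\beta)$ with
\begin{equation}\label{eq:promise}
Z_\beta\perp L^SM^\alpha\qquad\text{for all }\alpha\le\beta\text{ and all }S\subseteq\beta.
\end{equation}
By taking its first term large enough, we make $g(\beta)$ different from all earlier sequences.

(1) Let $S$ be any class of ordinals, and consider the object $L^{S\cap\alpha}M^\alpha$. It is right orthogonal to $Z_\beta$ for $\beta\in S\cap\alpha$ by definition, and for all $\beta\ge\alpha$ by \eqref{eq:promise}. So it lies in $\{Z_\beta:\beta\in S\}^\perp$. The map $M^\alpha\to L^{S\cap\alpha}M^\alpha$ is a reflection onto a larger subcategory, and therefore also onto this one. Hence $L^S$ exists, and
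\begin{equation}\label{eq:formula}
L^SM^\alpha\simeq L^{S\cap\alpha}M^\alpha.
\end{equation}
It is exact because its local objects form a stable subcategory.

(2) Clearly $L^SZ_\beta=0$ for $\beta\in S$. By \eqref{eq:formula}, the kernel of $L^S$ is the union over all $\alpha$ of the subcategories $\Loc\{Z_\beta:\beta\in S\cap\alpha\}$. The converse thus follows from Corollary~\ref{cor:indep}.

(3) If $S$ is a set, then $L^S$ is accessible. If $L^S$ is accessible, its kernel is generated by a set of objects. By the description just given, that kernel is contained in the kernel of $L^{S\cap\alpha}$ for some $\alpha$. Then (2) gives $S\subseteq\alpha$.
\end{proof}

\section{Consequences for self-separated reflective subfibrations}\label{sec:main}
It remains to transport the last two sections along Proposition~\ref{prop:param}.

\begin{theorem}\label{thm:count}
The $\infty$-topos $\E_0$ has a proper class of cotopological localizations. If Vop\v{e}nka's principle fails, then $\E_0$ carries pairwise distinct self-separated reflective subfibrations $L^S_\bullet$, one for each class $S$ of ordinals, and $L^S_\bullet$ is associated to a cotopological localization if and only if $S$ is a set.
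\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:param} to the localizations of $\C_0$ given by Theorems~\ref{thm:cogen} and~\ref{thm:stable}. The localizations $L^S$ are distinct by Theorem~\ref{thm:stable}(2).
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every self-separated reflective subfibration on an $\infty$-topos is associated to a cotopological localization.
\item Every self-separated reflective subfibration on $\E_0$ is associated to a cotopological localization.
\item Every left exact localization of an $\infty$-topos is accessible.
\item Every left exact localization of the $\infty$-category of presheaves on a small $\infty$-category is accessible.
\item Every exact localization of a presentable stable $\infty$-category is accessible.
\end{enumerate}
\end{theorem}
\begin{proof}
Under Vop\v{e}nka's principle, the local objects for any class of maps in a presentable $\infty$-category are the local objects for some set of maps; see \cite[\S3]{LM}, or \cite{RT,CC} in the language of combinatorial model categories. Applying this to the unit maps of a localization shows that the localization is accessible. So (1) implies (4) and (6).

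Clearly (4) implies (5). For the converse, let $\E'$ be a left exact reflective subcategory of an $\infty$-topos $\E$. Since $\E$ is left exact reflective in a presheaf $\infty$-category, so is $\E'$. By (5), $\E'$ is an accessible $\infty$-category, and so it is an accessible localization of $\E$.

By \cite[Thm.~7.13]{Ver}, (4) implies (2), of which (3) is a special case. By Proposition~\ref{prop:param}, (6) also implies (3). Finally, (3) implies (1), by Theorem~\ref{thm:count} with $S=\Ord$.
\end{proof}

\begin{remark}
The $\infty$-topos $\E_0$ was built for this purpose. We do not know whether the $\infty$-topos of parametrized spectra can take its place in Theorem~\ref{thm:main}. By Proposition~\ref{prop:param}, this asks whether the accessibility of all exact localizations of spectra implies Vop\v{e}nka's principle.
\end{remark}

\end{document}
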